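\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Regularized tangencies and boundary limit cycles]{Regularized visible tangencies in any dimension\\ and the exact cyclicity of boundary limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Novaes and Rond\'on described $C^{n-1}$-regularizations of planar Filippov systems near a visible tangency of multiplicity $2k\leqslant n+1$, and applied their description to hyperbolic boundary limit cycles. We describe the transition map in every dimension, for every $n\geqslant2$ and every isolated visible contact, uniformly under all small perturbations of the system. We then consider boundary limit cycles of any finite multiplicity $m$. We show that the regularization has exactly one or no periodic orbit making one turn near the cycle, and that the cyclicity of the cycle under simultaneous perturbation and regularization is exactly $m$ or $m+1$. Explicit signs decide both alternatives. These two results require a spectral condition which is void in the plane and cannot be omitted in dimension three.
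\end{abstract}

\maketitle

\section{Introduction}

A discontinuous differential equation often stands for a smooth one that changes abruptly across a thin layer. One then wants to know which features of the discontinuous model are shared by the smooth one. The question is delicate for orbits that graze the layer, and for the periodic orbits that bifurcate from them.

\subsection{Filippov Systems}
Let $X^\pm$ be $C^\infty$ vector fields on an open subset of $\R^d$, $d\geqslant 2$, and let $h$ be a $C^\infty$ function with regular value $0$. The Filippov system $Z=(X^+,X^-)_\Sigma$ equals $X^\pm$ where $\pm h>0$, and follows the convention of \cite{F} on $\Sigma=h^{-1}(0)$. A point $p\in\Sigma$ is a \emph{visible regular-tangential singularity} if $X^-$ is transversal to $\Sigma$ at $p$ and $h$ has a strict local minimum at $p$ along a regular orbit of $X^+$. The order of vanishing of $h$ along that orbit is the \emph{multiplicity of the contact}. It is an even number $2k$, or infinite.

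\subsection{Sotomayor--Teixeira Regularization}
Let $\phi\in C^\infty([-1,1])$ satisfy $\phi(\pm1)=\pm1$, $\phi'>0$ on $(-1,1)$, $\phi^{(i)}(\pm1)=0$ for $1\leqslant i<n$, and $\phi^{(n)}(\pm1)\ne0$. Extend it by the constants $\pm1$ to a function $\Phi$ on $\R$. As in \cite{NR}, we write $\Phi\in C^{n-1}_{ST}$. The regularization of $Z$ introduced in \cite{ST} is
\[
Z_\e=\frac{1+\Phi(h/\e)}2\,X^++\frac{1-\Phi(h/\e)}2\,X^-,\qquad \e>0.
\]
Throughout the paper, $n\geqslant2$ and $\Phi\in C^{n-1}_{ST}$ are fixed.

\subsection{Main Goal}
The planar fold, $k=1$, was analysed by Bonet-Rev\'es and Seara \cite{BS1}. Novaes and Rond\'on \cite{NR} treated planar contacts of multiplicity $2k$ under the restriction $n\geqslant 2k-1$. Put
\[
\la^*=\frac{n}{2k(n-1)+1}.
\]
Their Theorem A shows that the orbits entering the layer at distance at least $\e^\la$ from the contact, $0<\la<\la^*$, leave it in a bundle of width $O(e^{-c/\e^q})$, where $q=1-\la/\la^*$. Their Theorem C shows that a hyperbolic limit cycle of $X^+$ through the contact persists if it is stable, and does not if it is unstable. Uniqueness and nonexistence are obtained there in a region that depends on $\e$, unless a further hypothesis on an isocline is made. Polycycles are considered in \cite{NR2}.

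For a hyperbolic repelling planar cycle with a fold contact, the regularized grazing bifurcation is a single saddle-node. This was proved by Kristiansen \cite{K} for transition functions with algebraic tails, and by Bonet-Rev\'es and Seara \cite{BS2} for the class above, with $n=2$. Regularized folds and two-folds in $\R^3$ are studied by blow-up in \cite{KH}. Degenerate grazing cycles of planar Filippov systems, without regularization, appear in \cite{LC,CFL}. The count closest to ours is due to Lu \cite{L}. For \emph{continuous} planar piecewise smooth fields, he found that a nonhyperbolic cycle of multiplicity $m$ with a finite contact has cyclicity $m$ or $m+1$. His problem has no singular parameter.

Our goal is to remove from these results of \cite{NR} the restrictions on the dimension, on the contact, and on the hyperbolicity of the cycle, and to allow arbitrary perturbations. Higher dimensions are the natural setting, since contacts of multiplicity $2k$ occur persistently only when $d\geqslant2k$ \cite{V}. Theorem \ref{ta} describes the transition map. Theorem \ref{tb} decides whether a boundary limit cycle survives regularization. Theorem \ref{tc} gives its exact cyclicity.

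We use neither blow-up nor Fenichel theory. In suitable coordinates the stiff part of the variational equation has rank one. The derivatives of the return map are then governed by a finite sequence of integrals, which can be compared by H\"older's inequality.

\subsection{Structure of the paper}
Section \ref{s2} contains the statements and Section \ref{s3} the basic estimates. Theorems \ref{ta}, \ref{tb} and \ref{tc} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}. Section \ref{s7} gives three-dimensional examples.

\section{Main results}\label{s2}

Our local hypothesis is the following.
\begin{itemize}
\item[{\bf (A)}] $p$ is a visible regular-tangential singularity of $Z$, of finite or infinite multiplicity, and $X^-h(p)>0$.
\end{itemize}
The vectors $X^\pm(p)$ are then independent. Choose a local first integral $x$ of $X^-$ with $x(p)=0$ and $X^+x(p)=X^-h(p)$. The hypersurface $\{x=0\}$ is tangent to $X^-$ and transversal to $X^+$. Take on it coordinates $w=(y,z)\in\R\times\R^{d-2}$ centred at $p$, where $y=h$ and the components of $z$ are first integrals of $X^-$. Extend $w$ so that it is constant along the orbits of $X^+$. We work in a small fixed box $|x|,|w|\leqslant\rho$, and write $\mathbf e=(1,0)\in\R\times\R^{d-2}$. When $d=2$ the variable $z$ is absent.

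A \emph{perturbation} $\widetilde Z$ of $Z$ is given by data $C^\infty$-close to $(X^+,X^-,h)$. For it we use the first integral of $\widetilde X^-$ that agrees with $x$ on $\Sigma$, and the first integrals of $\widetilde X^+$ that agree with $w$ on $\{x=0\}$. These depend continuously on $\widetilde Z$, and we keep the letters $x,w,h$.

\subsection{Transition map of the regularized system}
A point $w$ labels an orbit of $X^+$. The \emph{depth} and the \emph{profile} of that orbit are
\[
u(w)=\e-\min_{|x|\leqslant\rho}h(x,w),\qquad \psi_w(x)=h(x,w)-\min_{|x'|\leqslant\rho}h(x',w).
\]
Thus the orbit enters $\{h<\e\}$ exactly when $u(w)>0$. Let $\Theta_w(t)=U(\rho)$, where
\begin{equation}\label{model}
U'=-c_\Phi\,\e^{-n}\,\big(U-\psi_w(x)\big)_+^n,\qquad U(-\rho)=t,\qquad c_\Phi=\frac{|\phi^{(n)}(1)|}{2\,n!}.
\end{equation}
Finally, let $\ell_w(t)$ be the Lebesgue measure of $\{x\in[-\rho,\rho]:\psi_w(x)\leqslant t\}$, and put
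\[
\delta(w)=\sup\{t>0:\ t^{n-1}\ell_w(t)\leqslant\e^n\},\qquad Q_r=\{|y|\leqslant r,\ |z|\leqslant r\}.
\]
The symbol $\asymp$ means that the ratio lies between two positive constants.

\begin{mtheorem}\label{ta}
Assume {\bf (A)} and let $\eta>0$. There is $r>0$ such that, for all small $\e>0$ and all $\widetilde Z$ close enough to $Z$, the flow of $\widetilde Z_\e$ defines a $C^{n-1}$ map $T_\e$ from $\{-\rho\}\times Q_r$ to $\{x=\rho\}$. If $u(w)\leqslant0$, then $T_\e(w)=w$. If $u(w)>0$, then $w^+=T_\e(w)$ satisfies the following, with constants independent of $\e$, $w$ and $\widetilde Z$.
\begin{itemize}
\item[(a)] $\big|w^+-w-(u(w)-u(w^+))\mathbf e\big|\leqslant\eta|w^+-w|$ and
$\left|\dfrac{u(w^+)}{\Theta_{w^+}(u(w))}-1\right|\leqslant\eta$.
\item[(b)] $u(w^+)\asymp\min\{u(w),\delta(w^+)\}$, and $\delta(w^+)\leqslant C\e^{2n/(2n-1)}$.
\item[(c)] There is a $C^{n-1}$ hypersurface $\mathcal F_\e=\{y=\gamma_\e(z)\}$ of $\{x=\rho\}$, independent of $w$ and with $|D\gamma_\e|\leqslant\eta$, such that
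\[
\dist(w^+,\mathcal F_\e)\leqslant C\exp\big(-c\,u(w)^{1-\frac1{2n}}/\e\big).
\]
\item[(d)] Suppose that $\widetilde Z=Z$ and that the contact has multiplicity $2k$. Fix $L>0$; the constants may depend on it. If $|w|\leqslant Lu(w)^{1-\frac1{2k}}$, then
\[
\dist(w^+,\mathcal F_\e)\leqslant C\exp\big(-c\,u(w)^{\frac1{2k\la^*}}/\e\big),\qquad
\det DT_\e(w)\geqslant c\exp\big(-C\,u(w)^{\frac1{2k\la^*}}/\e\big).
\]
If $|w^+|\leqslant L\e^{(2k-1)\la^*}$, then $\delta(w^+)\asymp\e^{2k\la^*}$.
\end{itemize}
\end{mtheorem}

\begin{remark}\label{rem}
Let $d=2$ and $n\geqslant2k-1$. Then $\mathcal F_\e$ is a point. The orbits considered in \cite[Theorem A]{NR} satisfy $u(w)\geqslant c\e^{2k\la}$ and both conditions in (d); see Section \ref{s43}. We thus recover the contraction $O(e^{-c/\e^q})$, and find that the exit depth has exact order $\e^{2k\la^*}$. The bound on the determinant shows that the contraction rate in (d) is sharp. We do not discuss the crossings of $\{h=\e\}$, the lower transition map, or the case $n=k=1$ of \cite{NR}.
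\end{remark}

\subsection{Regularization of boundary limit cycles}
Now assume:
\begin{itemize}
\item[{\bf (B)}] $X^+$ has a periodic orbit $\Gamma$ through $p\in\Sigma$, with $h>0$ on $\Gamma\setminus\{p\}$ and $X^-h(p)>0$.
\end{itemize}
This implies {\bf (A)}. Let $R=(R^y,R^z)$ be the Poincar\'e map of $X^+$ on $\{x=0\}$, and write
\[
A=DR(0)=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}
\]
according to $w=(y,z)$. Our last hypothesis is void when $d=2$.
\begin{itemize}
\item[{\bf (N)}] $1$ is not an eigenvalue of $A_{22}$.
\end{itemize}
Under {\bf (N)}, the equation $R^z(y,z)=z$ has a local solution $z=z_0(y)$. The cycle $\Gamma$ has \emph{multiplicity} $m$ if
\[
D_0(y):=R^y(y,z_0(y))-y=a\,y^m+O(y^{m+1}),\qquad a\ne0 .
\]
We have $m=1$ exactly when $1$ is not an eigenvalue of $A$, and then $a=-\det(\Id-A)/\det(\Id-A_{22})$. A periodic orbit near $\Gamma$ is a \emph{one-turn orbit} if it crosses the section $\{x=-\rho\}$ once. In the plane, every periodic orbit near $\Gamma$ is of this kind.

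\begin{mtheorem}\label{tb}
Assume {\bf (B)} and {\bf (N)}, and let $\Gamma$ have finite multiplicity $m$. There is a neighbourhood $\mathcal N$ of $\Gamma$ such that the following holds for all small $\e>0$.
\begin{itemize}
\item[(a)] If $a>0$, then $Z_\e$ has no one-turn orbit in $\mathcal N$. If moreover $\Gamma$ is hyperbolic, then every forward orbit of $Z_\e$ leaves $\mathcal N$.
\item[(b)] If $a<0$, then $Z_\e$ has exactly one one-turn orbit $\Gamma_\e$ in $\mathcal N$. Its Hausdorff distance to $\Gamma$ is $O(\e)$, and its Poincar\'e map does not have the multiplier $1$. If $d=2$, it is hyperbolic and attracting. If $m=1$, its multipliers tend to $0$ and to the eigenvalues of $A_{22}$ as $\e\to0$.
\end{itemize}
\end{mtheorem}

The \emph{regularized cyclicity} of $\Gamma$ is the least number $N$ with the following property: there are neighbourhoods $\mathcal N$ of $\Gamma$ and $\mathcal U$ of $Z$, and $\e_0>0$, such that $\widetilde Z_\e$ has at most $N$ one-turn orbits in $\mathcal N$ whenever $\widetilde Z\in\mathcal U$ and $0<\e<\e_0$. No relation is imposed between $\e$ and the size of the perturbation, and the perturbation may split the contact in any way.

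\begin{mtheorem}\label{tc}
Assume {\bf (B)} and {\bf (N)}, and let $\Gamma$ have finite multiplicity $m$. The regularized cyclicity of $\Gamma$ equals
\[
m\quad\text{if }(-1)^ma>0,\qquad\qquad m+1\quad\text{if }(-1)^ma<0 .
\]
In particular, it does not depend on $d$, on $\Phi$, or on the multiplicity of the contact.
\end{mtheorem}

\begin{remark}
In the plane, $a<0$ means that $\Gamma$ attracts the orbits of $X^+$ on the side away from $\Sigma$, and $(-1)^ma>0$ means that it attracts those on the other side. So one side decides survival and the other decides cyclicity. For $d=2$ and $m=1$, Theorem \ref{tb} gives the dichotomy of \cite[Theorem C]{NR} in a fixed neighbourhood, without the isocline hypothesis and without $n\geqslant2k-1$. For $d=3$, stability is no longer the right criterion, and without {\bf (N)} a hyperbolic cycle can have infinite cyclicity; see Section \ref{s7}.
\end{remark}

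\section{Canonical Form and Preliminary Results}\label{s3}

Since $X^-x=0$ and $X^+w=0$, the orbits of the regularized system in $\{h>-\e\}$ solve
\begin{equation}\label{can}
\frac{dw}{dx}=f(x,w):=P(v)\,b(x,w),\qquad v=1-\frac{h(x,w)}\e,
\end{equation}
where
\[
b=\frac{X^-w}{X^+x},\qquad P(v)=\frac{1-\Phi(1-v)}{1+\Phi(1-v)} .
\]
We have $P=0$ for $v\leqslant0$. On $[0,1]$, the function $P(v)/v^n$ is smooth and positive, with value $c_\Phi$ at $0$. Put $g=h_wb$. Along solutions,
\begin{equation}\label{dh}
\frac{dh}{dx}=h_x+P(v)\,g .
\end{equation}
For $Z$ itself, $h(0,w)=y$, $h_x(0,0)=0$ and $b(0,0)=\mathbf e$. We fix $\rho$ so small that $h(x,0)>0$ for $0<|x|\leqslant\rho$ and that, in the box,
\begin{equation}\label{box}
h_w(x_1,w)\,b(x_2,w)>\tfrac12,\qquad |b|<2,\qquad |h_x|<\tfrac12P(1).
\end{equation}
The inequalities \eqref{box} persist under perturbation.

Let $\sigma$ be the distance from $\widetilde Z$ to $Z$ in a metric for the $C^\infty$ topology. We write $o(1)$ for a quantity that tends to zero, uniformly in all other variables, when $\e$, $\sigma$ and the initial points $w$ under consideration tend to zero. The letters $c,C$ denote positive constants independent of these three. Whenever a radius $r$ occurs, we first take $r$ small and then take $\e+\sigma$ small in terms of $r$. The constants $c,C$ do not depend on $r$.

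The minimum of $h(\cdot,w)$ is attained at points $x=o(1)$, where $h_w=\mathbf e^T+o(1)$. Hence
\begin{equation}\label{du}
u(w_1)-u(w_2)=y_2-y_1+o(|w_1-w_2|).
\end{equation}
Let $\xi(x)$ be the solution of \eqref{can} with $\xi(-\rho)=w$, so that $T_\e(w)=\xi(\rho)$. Evaluating along it, put
\[
S=\int_{-\rho}^\rho P(v)\,dx,\qquad \bar v=\max v .
\]

\begin{lemma}\label{l1}
If $|w|+\e+\sigma$ is small, then $\xi$ exists on $[-\rho,\rho]$. It is constant if $u(w)\leqslant0$. If $u(w)>0$, then:
\begin{itemize}
\item[(i)] $0<u(\xi(x))\leqslant u(w)$, $\ 0<S\leqslant2u(w)$, and $|\xi(x)-w|\leqslant4u(w)$;
\item[(ii)] $v<0$ outside an interval $I=[-\rho',\rho']$ with $\rho'=o(1)$, and
\[
T_\e(w)-w=S(\mathbf e+o(1)),\qquad u(w)-u(T_\e(w))=(1+o(1))S;
\]
\item[(iii)] $u(T_\e(w))\leqslant\e\bar v$ and $\bar v^{\,n}\leqslant Cu(w)^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Points with $u\leqslant0$ are constant solutions. Let $u(w)>0$. By uniqueness, $u(\xi(x))$ stays positive. Also $S>0$, since otherwise $\xi$ would be constant with $v\leqslant0$. By \eqref{dh} and \eqref{box}, the solution stays in $\{h>0\}$, so $v<1$.

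For each fixed $x_1$, the function $h(x_1,\xi(x))$ has derivative at least $P/2$. Therefore
$u(\xi(x))\leqslant u(w)-\frac12\int_{-\rho}^xP$.
This gives (i). As $u(w)=o(1)$, it also gives existence on $[-\rho,\rho]$.

Choose $\rho'=o(1)$ such that
\begin{equation}\label{out}
h(x,w')>\e+8u(w)\quad\text{for }|x|\geqslant\rho',\ |w'-w|\leqslant4u(w).
\end{equation}
On $I$ we have $b=\mathbf e+o(1)$, so (ii) follows from \eqref{du}.

The first part of (iii) follows from $h(x,T_\e(w))\geqslant h(x,\xi(x))\geqslant\e(1-\bar v)$. At a point $x_0$ where $v=\bar v$, \eqref{dh} gives
\begin{equation}\label{vmax}
\bar v^{\,n}\leqslant C|h_x(x_0,\xi(x_0))|.
\end{equation}
The function $\psi=\psi_{\xi(x_0)}$ is nonnegative and has bounded second derivative. Since $x_0=o(1)$, Taylor's formula gives $\psi'(x_0)^2\leqslant C\psi(x_0)$. Finally, $\psi(x_0)\leqslant u(\xi(x_0))\leqslant u(w)$.
\end{proof}

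In particular $\bar v=o(1)$ when $u(w)>0$. For $x_1\leqslant x_2$ and $1\leqslant j\leqslant n$, define
\[
\theta(x_2,x_1)=\exp\Big(-\frac1\e\int_{x_1}^{x_2}P'(v)g\,dx\Big),\qquad \theta=\theta(\rho,-\rho),\qquad
J_j=\e^{-j}\int_{\{v>0\}}v^{n-j}\,dx .
\]
Then
\begin{equation}\label{J}
e^{-CJ_1}\leqslant\theta\leqslant e^{-cJ_1},\qquad S\leqslant C\e\bar vJ_1,\qquad J_j\leqslant\e J_{j+1}\quad(j<n).
\end{equation}
Let $\Psi(x_2,x_1)$ be the transition matrix of the variational equation along $\xi$.

\begin{lemma}\label{l2}
For $x_1\leqslant x_2$ we have $\Psi(x_2,x_1)=\diag(\theta(x_2,x_1),\Id)+o(1)$. Moreover,
\[
DT_\e=\Id-(1-\theta)(\mathbf e\mathbf e^T+o(1)),\qquad \det DT_\e=(1+o(1))\,\theta .
\]
\end{lemma}

\begin{proof}
We may assume $u(w)>0$. The matrix $f_w=-\e^{-1}P'\,b\,h_w+Pb_w$ vanishes outside $I$. On $I$, let $B(x)$ be the matrix whose first row is $h_w$ and whose other rows are $(-b^z/b^y,\ \Id)$. Then $B=\Id+o(1)$, $B'=O(1)$, $Bb=g\mathbf e$ and $\mathbf e^TB=h_w$. Multiplying the unknown by $B$ therefore turns the variational equation into
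\[
\chi'=\big(-\e^{-1}P'g\,\mathbf e\mathbf e^T+O(1)\big)\chi .
\]
Without the term $O(1)$, the transition matrix is $\diag(\theta(x_2,x_1),\Id)$, whose norm is at most $1$. Since $|I|=o(1)$, variation of constants and Gronwall's inequality prove the first claim.

As $P\leqslant CP'$, we have $f_w=-\e^{-1}P'g\,(\mathbf e\mathbf e^T+o(1))$. Hence
\[
DT_\e-\Id=\int f_w\,\Psi(x,-\rho)\,dx=-(1-\theta)\mathbf e\mathbf e^T+o(|\log\theta|).
\]
This proves the second claim when $\theta\geqslant1/2$. When $\theta<1/2$, it follows from the first. The last claim is Liouville's formula, $\det DT_\e=\theta e^{O(S)}$.
\end{proof}

\section{Transition Map}\label{s4}

In this section $u(w)>0$, $w^+=T_\e(w)$ and $u^+=u(w^+)$. We write $\psi,\Theta,\ell,\delta$ for the objects attached to $w^+$, and $\kappa=c_\Phi\e^{-n}$.

\subsection{Comparison with the scalar equation}

\begin{proposition}\label{p1}
$u^+=(1+o(1))\,\Theta(u(w))$.
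\end{proposition}

\begin{proof}
Let $s(x)=\int_x^\rho P$. On $I$ we have $h(x,w^+)-h(x,\xi(x))=(1+o(1))s(x)$. Therefore
\[
\e v=u^++(1+o(1))s-\psi,\qquad -s'=(1+o(1))\kappa(\e v)_+^n,\qquad u(w)=u^++(1+o(1))s(-\rho).
\]
Choose $\mu=1+o(1)$ such that these three factors $1+o(1)$ lie in $[\mu^{-1},\mu]$. Put $U_\pm=u^++\mu^{\pm1}s$ and $V_\pm=\mu^{\pm2}U_\pm$. Using $n\geqslant2$ and $\psi\geqslant0$, we get on $I$
\begin{align*}
-V_+'&\leqslant\mu^4\kappa(U_+-\psi)_+^n\leqslant\kappa(V_+-\mu^2\psi)_+^n\leqslant\kappa(V_+-\psi)_+^n,\\
-V_-'&\geqslant\mu^{-4}\kappa(U_--\psi)_+^n\geqslant\kappa(V_--\mu^{-2}\psi)_+^n\geqslant\kappa(V_--\psi)_+^n .
\end{align*}
Outside $I$, all these terms vanish by \eqref{out}. So $V_+$ is a supersolution and $V_-$ a subsolution of \eqref{model}, and $V_-(-\rho)\leqslant u(w)\leqslant V_+(-\rho)$. It follows that $\mu^{-2}u^+\leqslant\Theta(u(w))\leqslant\mu^2u^+$.
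\end{proof}

\begin{proposition}\label{p2}
$\Theta(t)\asymp\min\{t,\delta\}$ for $t>0$, and $\delta\leqslant C\e^{2n/(2n-1)}$.
\end{proposition}

\begin{proof}
Clearly $0<\Theta(t)\leqslant t$. Let $t_1=\Theta(t)/2$. Where $\psi\leqslant t_1$, the solution of \eqref{model} satisfies $U-\psi\geqslant U/2$, and so $(U^{1-n})'\geqslant(n-1)2^{-n}\kappa$. Integration gives $t_1^{n-1}\ell(t_1)\leqslant C\e^n$. Since $\ell$ is nondecreasing and $n\geqslant2$, this implies $t_1\leqslant C\delta$.

Now let $t_2=c_0\min\{t,\delta\}$ with $c_0\leqslant1/2$. Comparing with $\delta/2$, we see that $t_2^{n-1}\ell(t_2)\leqslant2c_0\e^n$. The solution starting at $t_2$ decreases by at most $\kappa t_2^n\ell(t_2)\leqslant2c_0c_\Phi t_2$. For small $c_0$ we obtain $\Theta(t)\geqslant\Theta(t_2)\geqslant t_2/2$.

Finally, $\psi(x)\leqslant C(x-x_0)^2$, where $x_0$ is a minimum point. So $\ell(t)\geqslant c\sqrt t$ for $t\leqslant1$, which gives the bound on $\delta$.
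\end{proof}

\subsection{Exponential attraction}
Lemma \ref{l1} and \eqref{J} give $u(w)\leqslant u^++2S\leqslant C\e\bar v(1+J_1)$. Consequently, for $0<\beta<1$,
\begin{equation}\label{rate}
\bar v^{\,n}\leqslant Cu(w)^\beta\quad\Longrightarrow\quad\theta\leqslant C\exp\big(-c\,u(w)^{1-\beta/n}/\e\big).
\end{equation}
By Lemma \ref{l1}(iii), we may always take $\beta=1/2$.

On $Q_{3r}$ we have $T_\e^z(y,z)=z+o(r)$, $\p_zT^z_\e=\Id+o(1)$ and $\p_yT_\e^z=o(1)$. Let $|y|\leqslant r$ and $|z^+|\leqslant2r$. By the contraction principle, the equation $T^z_\e(y,z)=z^+$ has a unique solution $z=\zeta(y,z^+)$ with $|z|\leqslant3r$. It is $C^{n-1}$, and $\p_y\zeta=o(1)$. Put
\[
Y(y,z^+)=T_\e^y(y,\zeta(y,z^+)),\qquad \gamma_\e(z^+)=Y(-r,z^+).
\]
Lemma \ref{l2} gives $D\gamma_\e=o(1)$ and $\p_yY=\det DT_\e/\det\p_zT_\e^z=(1+o(1))\theta$. Thus, for $w=(y,z)\in Q_r$ with image $(y^+,z^+)$,
\begin{equation}\label{dist}
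0\leqslant y^+-\gamma_\e(z^+)\leqslant 4r\sup_{-r\leqslant y'\leqslant y}\theta(w'),\qquad w'=(y',\zeta(y',z^+)).
\end{equation}
Here $\theta(w')$ is the value of $\theta$ for the initial point $w'$. By \eqref{du}, these points satisfy
\begin{equation}\label{wp}
u(w')\geqslant u(w),\qquad |w'-w|\leqslant4\big(u(w')-u(w)\big).
\end{equation}

\subsection{Proof of Theorem \ref{ta}}\label{s43}
Statements (a) and (b) follow from Lemma \ref{l1} and Propositions \ref{p1} and \ref{p2}. Statement (c) follows from \eqref{rate}--\eqref{wp} with $\beta=1/2$.

For (d), let $\beta=1-\frac1{2k}$, so that $1-\beta/n=1/(2k\la^*)$. We have
\begin{equation}\label{2k}
h(x,w)=y+h(x,0)+O(|x||w|),\qquad h(x,0)\asymp x^{2k},\qquad |h_x|\leqslant C(|x|^{2k-1}+|w|).
\end{equation}
Write $u=u(w)$ and suppose that $|w|\leqslant Lu^\beta$. Along the solution, $|\xi|\leqslant Cu^\beta$ and $\e-\xi^y\leqslant u(\xi)\leqslant u$. Where $v>0$, \eqref{2k} then gives $cx^{2k}\leqslant u+C|x|u^\beta$. Hence $|x|\leqslant Cu^{1/(2k)}$ and $|h_x|\leqslant Cu^\beta$ there. By \eqref{vmax}, $\bar v^{\,n}\leqslant Cu^\beta$.

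By \eqref{wp}, the same argument applies to every $w'$ in \eqref{dist}, with $L+4$ in place of $L$. So \eqref{rate} proves the distance estimate. Also
\[
J_1\leqslant C\e^{-1}u^{1/(2k)}\,\bar v^{\,n-1}\leqslant Cu^{1-\beta/n}/\e,
\]
which proves the determinant estimate.

Finally, let $|w^+|\leqslant L\e^{(2k-1)\la^*}$ and $t_0=\e^{2k\la^*}$. Young's inequality and \eqref{2k} give
\[
cx^{2k}-Ct_0\leqslant\psi(x)\leqslant Cx^{2k}+Ct_0 .
\]
Hence $\ell(t_0)\leqslant Ct_0^{1/(2k)}$, and $\ell(C't_0)\geqslant t_0^{1/(2k)}$ for a large constant $C'$. Since $t_0^{n-1+1/(2k)}=\e^n$, we conclude that $\delta\asymp t_0$. \qed

\smallskip
To check Remark \ref{rem}, note that $n\geqslant2k-1$ is equivalent to $(2k-1)\la^*\leqslant1$. In the plane, \eqref{du} gives $|w|\leqslant C(u+\e)$ and $|w^+|\leqslant C\e$. If the orbit reaches $h=\e$ at $x_1\leqslant-\e^\la$, with $\la<\la^*$, then \eqref{2k} gives $u\geqslant cx_1^{2k}-C\e|x_1|\geqslant c'\e^{2k\la}$. In particular $\e\leqslant Cu^\beta$, and both conditions in (d) hold.

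\section{Regularization of boundary limit cycles}\label{s5}

Assume {\bf (B)} and {\bf (N)}. In a thin neighbourhood of $\Gamma$, the regularized field equals $X^+$ outside the box. Inside the box, \eqref{box} shows that $h$ increases at a positive rate where $h\leqslant0$, and $x$ does so where $h\geqslant0$. So an orbit that stays near $\Gamma$ keeps returning to $\{x=-\rho\}$, and the return map is
\[
\pi_\e=R\circ T_\e .
\]
Here $R$ denotes the Poincar\'e map of the possibly perturbed field $X^+$, while $A$ always refers to $Z$. One-turn orbits correspond to fixed points of $\pi_\e$. Put
\[
\nu=\big(1,\ A_{12}(\Id-A_{22})^{-1}\big),\qquad K=A_{11}+A_{12}(\Id-A_{22})^{-1}A_{21}=1+D_0'(0).
\]
Then
\begin{equation}\label{nu}
\nu\mathbf e=1,\qquad \nu(A-\Id)=(K-1)\mathbf e^T,\qquad \nu A\mathbf e=K .
\end{equation}
Note that $K=1+a$ if $m=1$, and $K=1$ if $m\geqslant2$.

\subsection{The displacement function}
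We perform a Lyapunov--Schmidt reduction. By Lemma \ref{l2}, $\p_z\pi_\e^z=A_{22}+o(1)$. For $|y|\leqslant r$, the map
\[
z\longmapsto z+(\Id-A_{22})^{-1}\big(\pi^z_\e(y,z)-z\big)
\]
has derivative $o(1)$ and is $O(r)$ at $z=0$. It is therefore a contraction of a ball $|z|\leqslant C_0r$, with $C_0\geqslant1$. Its fixed point $z(y)$ is $C^{n-1}$ and has bounded derivative. Put $w(y)=(y,z(y))$, and define $D$ by
\begin{equation}\label{D}
\pi_\e(w(y))-w(y)=D(y)\,\mathbf e .
\end{equation}
The fixed points of $\pi_\e$ correspond to the zeros of $D$. The same construction with $R$ in place of $\pi_\e$ gives $\widetilde w_0(y)$ and $\widetilde D_0(y)$, and $\widetilde D_0\to D_0$ in $C^\infty$ as $\sigma\to0$. We now regard $S$, $\theta$ and $J_j$ as functions of $y$, through $w(y)$.

\begin{lemma}\label{l3}
On $[-r,r]$ we have $|w-\widetilde w_0|\leqslant CS$ and
\begin{align}
D&=\widetilde D_0+(K+o(1))\,S,\label{D0}\\
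D'&=\widetilde D_0'-(K+o(1))(1-\theta)=K\theta-1+o(1).\label{D1}
\end{align}
Moreover, $D(-r)>0$, $S=0$ near $y=r$, and $D(r)$ has the sign of $a$.
\end{lemma}

\begin{proof}
Subtracting the equations that define $D$ and $\widetilde D_0$, we get
\[
(D-\widetilde D_0)\mathbf e=S(A\mathbf e+o(1))+(A-\Id+o(1))(w-\widetilde w_0).
\]
The vector $w-\widetilde w_0$ has zero $y$-component. So the $z$-components of this identity and {\bf (N)} give $|w-\widetilde w_0|\leqslant CS$. Applying $\nu$ and using \eqref{nu} gives \eqref{D0}. Similarly,
\[
(D'-\widetilde D_0')\mathbf e=DR(T_\e w)(DT_\e-\Id)w'+\big(DR(T_\e w)-DR(\widetilde w_0)\big)w'+(DR(\widetilde w_0)-\Id)(w'-\widetilde w_0').
\]
The first term is $-(1-\theta)(A\mathbf e+o(1))$, by Lemma \ref{l2}. The second is $O(S)$, and $S=o(1-\theta)$ by \eqref{J} and $S=o(1)$. The same argument as before now gives \eqref{D1}.

By \eqref{du}, $u(w(\pm r))=\mp r+o(r)$. So $S=0$ and $D=\widetilde D_0$ near $r$. At $y=-r$, Lemma \ref{l1} gives $S=r+o(r)$. Hence $D(-r)=-(K-1)r+Kr+o(r)>0$.
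\end{proof}

\subsection{Proof of Theorem \ref{tb}}
Here $\widetilde Z=Z$, so $u(0)=\e$. By \eqref{du} and Lemma \ref{l1}, for every small initial point $w$,
\begin{equation}\label{S}
S=(\e-y)_++o(\e+|w|),
\end{equation}
and the positive part may be omitted if $S>0$. On the curve $w(y)$ we have $|w|\leqslant C(|y|+S)$. For $y\leqslant0$ it follows that $S=(1+o(1))(\e+|y|)$. If $K\geqslant1$, then \eqref{D0} yields
\begin{equation}\label{neg}
D(y)=K\e+|y|+o(\e+|y|)>0\qquad(-r\leqslant y\leqslant0).
\end{equation}

\emph{Statement (b).} By Lemma \ref{l3}, $D$ has a zero.

Let $m=1$. Then $K<1$, so $D'<0$ by \eqref{D1}, and the zero is unique. At the zero, \eqref{D0} gives $|w|\leqslant CS$. We have $S>0$, since otherwise $w=0$, whereas $u(0)>0$. Now \eqref{D0} and \eqref{S} give $S=(1-K+o(1))\e$. Thus $|w|=O(\e)$ and $u(w)\geqslant c\e$. By \eqref{rate}, $\theta\to0$ as $\e\to0$. Hence $D\pi_\e\to A\diag(0,\Id)$, whose eigenvalues are $0$ and those of $A_{22}$.

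Let $m\geqslant2$. By \eqref{neg}, every zero is positive. For $y>0$ we have $D_0'<0$, and so $D'<0$ by \eqref{D1}. The zero is again unique. At the zero $S>0$, because $D_0<0$ there. Then \eqref{S} gives $y+S=O(\e)$, so $|w|=O(\e)$.

In both cases, Lemma \ref{l1}(i) shows that $\Gamma_\e$ is $O(\e)$-close to $\Gamma$. Moreover,
\[
\det(\Id-D\pi_\e)=-D'\det(\Id-\p_z\pi_\e^z)\neq0 .
\]
If $d=2$, then $0<\pi_\e'=1+D'<1$.

\emph{Statement (a).} Now $K\geqslant1$. For $y>0$, \eqref{D0} gives $D\geqslant D_0>0$. Together with \eqref{neg}, this shows that $D$ has no zero.

Suppose also that $\Gamma$ is hyperbolic, so that $K>1$. We use $\nu w$ as a Lyapunov function, as Simpson \cite{S} does for piecewise linear maps beyond a nonsmooth fold. If the claim fails, there are $\e_i\to0$ and nonempty compact $\omega$-limit sets $\Omega_i=\pi_{\e_i}(\Omega_i)$ shrinking to $0$. Take a full orbit in $\Omega_i$ through a point of maximal norm. Divide it, and $\e_i$, by $\e_i+\max_{\Omega_i}|w|$, and pass to a subsequence. By \eqref{S}, we obtain $\e_*\geqslant0$ and a bounded sequence $(w_j)_{j\in\mathbb Z}$ such that
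\[
w_{j+1}=A\big(w_j+(\e_*-y_j)_+\mathbf e\big),\qquad \e_*+|w_0|=1 .
\]
By \eqref{nu},
\[
\nu w_{j+1}-\nu w_j=(K-1)y_j+K(\e_*-y_j)_+\geqslant c(\e_*+|y_j|).
\]
So $\e_*=0$ and $\sum|y_j|<\infty$. Since $A$ is hyperbolic, it follows that $w_j\to0$ as $j\to\pm\infty$. Summing the inequality now gives $y_j=0$ for all $j$. Then $(w_j)$ is a bounded full orbit of $A$, so $w_0=0$. This is a contradiction. \qed

\section{Cyclicity of boundary limit cycles}\label{s6}

We shall show that $D'$ has at most $m$ zeros. By \eqref{D1}, this is clear if $K<1$. We therefore assume $K\geqslant1$ in the three lemmas below. Write $\xi(x,y)$ for the solution starting at $w(y)$, and $\xi_j=\p_y^j\xi$. Choose one interval $I$, as in Lemma \ref{l1}, for all $y$.

\subsection{Higher derivatives of the displacement function}
Fix $M>0$, before choosing $r$, and let
\[
W=\{y\in[-r,r]:\ J_1(y)\leqslant M\}.
\]
The constants below may depend on $M$, but they are uniform for $M\leqslant1$.

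\begin{lemma}\label{l4}
The set $W$ is an interval with right endpoint $r$. On $I\times W$ we have $h_w\xi_1=-\e\,\p_yv\geqslant c$. Each $J_j$ is nonincreasing on $W$. The set $\{J_1=0\}$ is an interval $[y_*,r]$, on which $D=\widetilde D_0$.
\end{lemma}

\begin{proof}
On the relatively open set $\{J_1<2M\}$, Lemma \ref{l2} gives $h_w\xi_1=\theta(x,-\rho)+o(1)\geqslant c$ for $x\in I$. So each $J_j$ is nonincreasing on each component of this set. Since $J_1$ is continuous and $J_1(r)=0$, the claims follow.
\end{proof}

The functions $\xi$ and $D$ are $C^{n-1}$ in $y$. Differentiating \eqref{can} and \eqref{D} $j\geqslant2$ times gives the linear boundary value problem
\begin{equation}\label{bvp}
\p_x\xi_j=f_w\xi_j+F_j,\qquad \xi_j(-\rho)=(0,z^{(j)}),\qquad DR\,\xi_j(\rho)+G_j-\xi_j(-\rho)=D^{(j)}\mathbf e .
\end{equation}
Here $F_j$ is a linear combination, with universal coefficients, of the terms
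\[
\p_w^if[\xi_{l_1},\dots,\xi_{l_i}],\qquad 2\leqslant i\leqslant j,\quad l_s\geqslant1,\quad l_1+\dots+l_i=j .
\]
Its only term with $i=j$ is $\p_w^jf[\xi_1,\dots,\xi_1]$, which we call the \emph{main term}. The vector $G_j$ is the same combination with $R$ in place of $f$, evaluated at $x=\rho$.

On $W$, \eqref{bvp} also holds for $j=n$, if derivatives of order $n$ are taken from the right and $\p_w^nf$ is set to $0$ where $v\leqslant0$. Indeed, for fixed $\e$, the coefficients of the linear problem for $\xi_{n-1}$ are Lipschitz in $y$, uniformly in $x$. For each $x$ they have right derivatives given by this convention, because $v(x,\cdot)$ is strictly decreasing for $x\in I$. Dominated convergence then applies. In particular, $\xi_{n-1}$ and $D^{(n-1)}$ are Lipschitz on $W$.

Variation of constants turns \eqref{bvp} into
\[
(D\pi_\e-\Id)(0,z^{(j)})+DR\int\Psi(\rho,x)F_j\,dx+G_j=D^{(j)}\mathbf e .
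\]
The $z$-components of this identity, {\bf (N)}, and the boundedness of $\Psi$ give
\begin{equation}\label{apr}
\|\xi_j\|_\infty\leqslant C\Big(\int|F_j|\,dx+|G_j|\Big).
\end{equation}
The covector $\nu_y=(1,\p_z\pi_\e^y(\Id-\p_z\pi_\e^z)^{-1})=\nu+o(1)$ annihilates the first term of the identity. Hence
\begin{equation}\label{Dj}
D^{(j)}=\int\Lambda F_j\,dx+\nu_yG_j,\qquad \Lambda(x,y)=\nu_y\,DR\,\Psi(\rho,x).
\end{equation}
By Lemma \ref{l2} and \eqref{nu}, $\Lambda$ is bounded, and $\Lambda b=K\theta(\rho,x)+o(1)\geqslant c$ on $I\times W$.

Where $v>0$, and for $1\leqslant i\leqslant n$,
\[
\p_w^if=(-\e)^{-i}P^{(i)}(v)\;b\otimes h_w^{\otimes i}+O(\e^{1-i}v^{n-i+1}).
\]
Therefore $\int|\p_w^if|\,dx\leqslant CJ_i$. By Lemma \ref{l4}, the contribution of the main term to $(-1)^jD^{(j)}$ is
\begin{equation}\label{main}
\e^{-j}\int_{\{v>0\}}v^{n-j}\,H_j(x,y)\,dx,\qquad\text{with}\quad c\leqslant H_j\leqslant C .
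\end{equation}

\begin{lemma}\label{l5}
Let $2\leqslant j\leqslant n$. If $j>2$, assume that $M$ is small enough. Then, on $W$,
\[
(-1)^jD^{(j)}\geqslant cJ_j-C,\qquad |D^{(j)}|+\max_{1\leqslant l\leqslant j}\|\xi_l\|_\infty\leqslant C(1+J_j).
\]
\end{lemma}

\begin{proof}
For $j=2$, the main term is all of $F_2$, and $G_2=O(1)$. So the claim follows from \eqref{apr}--\eqref{main}.

Let $j>2$ and $M\leqslant1$. Put $N=(1+J_j)^{1/(j-1)}$. The numbers $J_i$ are the moments of $(\e v)^{-1}$ for the measure $v^n\,dx$ on $\{v>0\}$. By H\"older's inequality,
\[
J_i\leqslant J_1^{\frac{j-i}{j-1}}J_j^{\frac{i-1}{j-1}}\leqslant M^{\frac{j-i}{j-1}}N^{i-1},\qquad 1\leqslant i\leqslant j .
\]
We claim that $\|\xi_l\|_\infty\leqslant CN^{l-1}$ for $1\leqslant l\leqslant j$. This holds for $l=1$. Suppose it holds below $l$. A term of $F_l$ containing $\p_w^if$ then has integral at most $CJ_iN^{l-i}\leqslant CN^{l-1}$, and $|G_l|\leqslant CN^{l-2}$. So \eqref{apr} proves the claim for $l$.

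For $l=j$, the same estimate shows that the terms of $F_j$ with $i<j$ have integral at most $CM^{1/n}N^{j-1}$. By \eqref{Dj} and \eqref{main},
\[
(-1)^jD^{(j)}\geqslant cJ_j-CM^{1/n}(1+J_j)-C(1+J_j)^{\frac{j-2}{j-1}} .
\]
Taking $M$ small and applying Young's inequality to the last term gives the lower bound. The upper bounds follow from the same estimates.
\end{proof}

When $m\geqslant n$, the function $D$ has too few derivatives for the usual argument with Rolle's theorem. The next lemma replaces the missing derivative of order $n+1$. Its mechanism, that all endpoints of the set $\{v>0\}$ contribute with the same sign, also occurs in \cite{L}.

\begin{lemma}\label{l6}
Let $M$ be as in Lemma \ref{l5} for $j=n$, and fix $M'>0$. For small $\e$, the function $(-1)^nD^{(n)}$ is strictly decreasing on the interval
\[
W'=\{y\in W:\ J_n(y)\leqslant M',\ y\leqslant y_*\}.
\]
\end{lemma}

\begin{proof}
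On $W'$, all $J_i$ and $\xi_l$ with $i,l\leqslant n$ are bounded. Let $y_1<y_2$ lie in $W'$. For $i\leqslant n-1$,
\[
\int\big|\p_w^if(x,\xi(x,y_1))-\p_w^if(x,\xi(x,y_2))\big|\,dx\leqslant C\int_{y_1}^{y_2}J_{i+1}\,dy\leqslant C(y_2-y_1).
\]
It follows that $\Psi$, $\nu_y$ and $\Lambda$ are Lipschitz in $y$ on $W'$, with constants independent of $\e$. So are $\xi_1,\dots,\xi_{n-1}$. Hence so is every contribution to \eqref{Dj}, for $j=n$, other than that of the main term.

The main term contributes $\e^{-n}\int_{E(y)}H_n\,dx$ to $(-1)^nD^{(n)}$, where $E(y)=\{x:v(x,y)>0\}$. These sets decrease with $y$. For $x\in E(y_2)$, the function $H_n(x,\cdot)$ is Lipschitz on $[y_1,y_2]$ with constant $C/\e$, because $P$ is smooth on $[0,1]$ and $|\p_yv|\leqslant C/\e$. Since $\e^{-n}|E(y_2)|=J_n(y_2)\leqslant M'$, we get
\[
(-1)^n\big(D^{(n)}(y_1)-D^{(n)}(y_2)\big)\geqslant c\,\e^{-n}\,|E(y_1)\setminus E(y_2)|-C\e^{-1}(y_2-y_1).
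\]

As $y_2\leqslant y_*$, there is a smallest $x_0$ with $v(x_0,y_2)\geqslant0$. By Lemma \ref{l4}, $\e v(x_0,y_1)\geqslant c(y_2-y_1)$. By \eqref{dh}, $\e\,\p_xv$ is bounded. So $E(y_1)\setminus E(y_2)$ contains an interval of length $c(y_2-y_1)$ to the left of $x_0$. The right-hand side above is therefore at least $(c\e^{-n}-C\e^{-1})(y_2-y_1)$. This is positive because $n\geqslant2$.
\end{proof}

\subsection{Proof of Theorem \ref{tc}}
We first show that $D'$ has at most $m$ zeros in $[-r,r]$.

\emph{Case $m=1$.} If $K<1$, then $D'<0$. Let $K>1$. By \eqref{D1}, at a zero of $D'$ we have $\theta=1/K+o(1)$, and so $c_1\leqslant J_1\leqslant M$ for suitable constants $c_1,M>0$. By Lemma \ref{l4}, these inequalities define an interval. On it $J_2\geqslant c_1/\e$, so $D''>0$ by Lemma \ref{l5}. Thus $D'$ has at most one zero.

In the remaining cases $K=1$. Take $M$ small, as in Lemma \ref{l5}. By \eqref{D1}, $D'<0$ outside $W$. Choose $M'$ so large that $(-1)^jD^{(j)}>0$ at the points of $W$ where $J_j>M'$, for $2\leqslant j\leqslant n$.

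\emph{Case $2\leqslant m<n$.} Split $W$ into a left interval where $J_{m+1}>M'$ and a right interval where $J_{m+1}\leqslant M'$. On the first, $D^{(m)}$ is strictly monotone. On the second, $|D^{(m+1)}|\leqslant C$, so
\[
D^{(m)}=\widetilde D_0^{(m)}(r)+O(r)=m!\,a+o(1)\ne0 .
\]
Hence $D^{(m)}$ has at most one zero in $W$. By Rolle's theorem, $D'$ has at most $m$.

\emph{Case $m\geqslant n$.} On $W\cap\{y\leqslant y_*\}$, the function $(-1)^nD^{(n)}$ is positive to the left of $W'$ and strictly decreasing on $W'$. So there is a point $y_0\leqslant y_*$ such that it is positive to the left of $y_0$ and negative on $(y_0,y_*]$. On $[y_*,r]$, the function $D^{(n)}=\widetilde D_0^{(n)}$ is continuous, and it has at most $m-n$ zeros since $\widetilde D_0^{(m)}\neq0$.

These zeros and $y_0$ cut $W$ into at most $m-n+2$ intervals, on each of which $D^{(n-1)}$ is strictly monotone. Thus $D^{(n-1)}$ has at most $m-n+2$ zeros in $W$. By Rolle's theorem, $D'$ has at most $(m-n+2)+(n-2)=m$.

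\emph{Upper bound.} In all cases, $D$ has at most $m+1$ zeros. If it has exactly $m+1$, then all the zeros of $D'$ lie strictly between them, so every zero of $D$ is simple. Since $D(-r)>0$ and $D(r)$ has the sign of $a$, this forces $(-1)^ma<0$.

\emph{Lower bound.} Given a neighbourhood $\mathcal N$ of $\Gamma$, take $r$ so small that every zero of $D$ gives an orbit in $\mathcal N$. For small $\tau>0$, let
\[
\omega(y)=\frac{D_0(y)}{y^m}\Big(\prod_{i=1}^m(y-i\tau)-y^m\Big).
\]
This function tends to $0$ in $C^\infty$ as $\tau\to0$. So a small perturbation of $X^+$, supported in a flow box disjoint from our box, changes $R$ near $0$ into $R+\omega(y)\mathbf e$. It leaves $z_0$ unchanged, and
\[
\widetilde D_0(y)=\frac{D_0(y)}{y^m}\prod_{i=1}^m(y-i\tau).
\]
Let $\e$ be much smaller than $\tau$. By \eqref{du}, $u(y,z_0(y))<0$ on $[\tau/2,r]$, so $D=\widetilde D_0$ there. This gives $m$ zeros. If $(-1)^ma<0$, then $D(\tau/2)<0<D(-r)$, which gives one more. \qed

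\section{Three-Dimensional Examples}\label{s7}

Let $d=3$, and take $X^+=\p_x$, $X^-=\p_y$ and $h=y+x^{2k}$ in the box. Any matrix $A$ with $\det A>0$ is obtained as the Poincar\'e map $R(w)=Aw$ by closing the box to a solid torus, with $h>0$ along the rest of $\Gamma$.

\subsection{An attracting cycle that disappears}
Let $A=\left(\begin{smallmatrix}-1&3/2\\-3/2&2\end{smallmatrix}\right)$. Both multipliers of $\Gamma$ equal $1/2$, but $K=5/4$ and so $a>0$. By Theorem \ref{tb}(a), every orbit of $Z_\e$ leaves a fixed neighbourhood of $\Gamma$.

\subsection{A repelling cycle that becomes attracting}
Let $A=\left(\begin{smallmatrix}0&2\\-2&0\end{smallmatrix}\right)$. The multipliers are $\pm2i$, while $K=-4$ and $A_{22}=0$. By Theorem \ref{tb}(b), $Z_\e$ has a limit cycle $O(\e)$-close to $\Gamma$ whose multipliers both tend to $0$. So both halves of the planar stability criterion fail in $\R^3$.

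\subsection{Hypothesis (N) cannot be omitted}
Let $R(y,z)=(-z/4,\ y+z)$. Both multipliers equal $1/2$, and $A_{22}=1$. Perturb $R$ to $(-z/4,\ y+z-\omega(z))$. The transition map has the form $T_\e(y,z)=(t_\e(y),z)$, so the fixed points of $\pi_\e$ are given by
\[
y=-z/4,\qquad t_\e(-z/4)=\omega(z).
\]
By Lemmas \ref{l1} and \ref{l2} and by \eqref{rate}, $t_\e\to0$ in $C^1$ on compact subsets of $[-r,0)$. So every small positive simple zero of $\omega$ gives an isolated fixed point when $\e$ is small. A $C^\infty$-small function can have any finite number of such zeros, arbitrarily close to $0$. The regularized cyclicity of this hyperbolic cycle is therefore infinite.

\end{document}
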